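\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\dd}{\mathrm d}
\newcommand{\dtv}{\dd_{\mathsf{TV}}}
\newcommand{\tmix}{t_{\mathrm{mix}}^{(n)}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\D}{\mathscr D_n}
\newcommand{\Db}{\overline{\mathscr D}_n}

\title[A cutoff criterion for TK networks]{A cutoff criterion for mass-action Togashi--Kaneko networks with any number of species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study worst-case total variation mixing for the Togashi--Kaneko model with its original mass-action kinetics, $n$ particles, weak mutations and any number $d$ of species. The chain is in general non-reversible, and its invariant law is not explicit. Its behaviour depends on whether some species is dominant, that is, beats every other species in pairwise competition.

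If there is a dominant species, the mixing time has order $\log n$. For generic rate constants there is then cutoff at $T_*\log n$, where $T_*$ is the largest absorption time of an explicit reflected semiflow. If there is none, the mixing time has order at least $n$. Suppose that the rate constants are generic, and that either $d\le4$ or the mutation constants are at least the autocatalytic ones. We prove that the order is then exactly $n$ and that pre-cutoff fails. For these networks, cutoff therefore occurs if and only if a dominant species exists. The result includes the driven-dissipative ideal Bose gas with any number of modes.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We prove a necessary and sufficient condition for cutoff in autocatalytic networks of Togashi--Kaneko (TK) type. KhudaBukhsh and Xiang \cite{KX} asked how fast the species composition of the TK model equilibrates when the total population is frozen, a question motivated by the averaging principle of Fu et al.\ \cite{Fu}. They answered it for two species, after changing the kinetics so that the density has a linearly stable interior equilibrium. We keep the mass-action kinetics and allow any number of species and arbitrary asymmetry between them.

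\subsection{The Togashi--Kaneko network}
The species $X_1,\dots,X_d$ react according to
\[
 X_i+X_j\xrightarrow{\ \kappa_{ij}\ }2X_j,
 \qquad X_i\xrightarrow{\ \iota_{ij}\ }X_j,\qquad i\ne j.
\]
The reactions of the first kind are autocatalytic; Togashi and Kaneko \cite{TK} arranged them along a cycle. Those of the second kind are mutations. In our time unit, autocatalytic reactions have total rate of order at most $n$, and mutations have total rate of order one.

The same chain has other names. When $\iota$ is proportional to $\kappa$, it is the inclusion process \cite{GRV,KimSeo}. When $\iota=\kappa$, it describes an ideal Bose gas driven out of equilibrium \cite{Vorberg,Knebel}.

The fluid limit of the densities is
\begin{equation}\label{eq:ode}
 \dot x_i=x_i(Ax)_i,\qquad A_{ij}=\kappa_{ji}-\kappa_{ij}.
\end{equation}
We say that $i$ \emph{beats} $j$ if $A_{ij}>0$, and that a species is \emph{dominant} if it beats all the others. Since $A$ is antisymmetric, coexistence equilibria of \eqref{eq:ode} are never attracting.

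\subsection{Two mixing regimes}
With a dominant species, the population passes near the boundary of the simplex through a succession of invasions, possibly including rock--paper--scissors cycles. On the time scale $\log n$ this succession is generically deterministic, and its longest duration is the cutoff location. In contrast with \cite{KX}, the worst initial state need not consist of a single species.

Without a dominant species, several species oscillate together. The amplitude of the oscillation changes only through noise and mutations, on the time scale $n$. For two species this regime requires $\kappa_{12}=\kappa_{21}$, but for $d\ge3$ it contains an open set of parameters. We show that any two initial laws then acquire a positive overlap within an arbitrarily small multiple of $n$, which rules out cutoff.

The distinction between order $\log n$ and order at least $n$ holds for all parameters. The matching upper bound of order $n$ needs a condition that lets the chain leave the boundary. For generic networks this condition is automatic when three species survive, and it is a lower bound on $\iota$ when five or more survive. We do not know whether that lower bound can be removed. We also do not determine the cutoff window or profile.

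\subsection{Relation to earlier work and proof strategy}
Barbour, Brightwell and Luczak \cite{BBL} prove cutoff for density-dependent chains started in a compact part of the basin of a linearly stable interior equilibrium. The paper \cite{KX} adds boundary initial states in a one-dimensional model. Neither applies to \eqref{eq:ode}. Bibbona, Kim and Wiuf \cite{BKW} prove exponential ergodicity of open TK networks at fixed volume. Spectral methods give sharp information for symmetric reactions \cite{Corujo,KimSau}. For non-reversible inclusion processes, Kim and Seo \cite{KimSeo} analyse metastability when the mutation constants vanish with $n$. The description of the surviving species by a zero-sum game, and the monotonicity of relative entropy along \eqref{eq:ode}, are known from \cite{AL,Vorberg,Knebel}.

The cutoff proof follows the exponents $\log(1+N_i)/\log n$ of the counts. Piecewise affine limits for such exponents were obtained for other population models in \cite{DM,CMT,CKS}. The general theorem of \cite{CKS} proceeds one invasion at a time and stops at a simultaneous invasion. A supremum over initial states forces us to include simultaneous invasions, so we characterise the whole limit at once by a reflection problem. It is a reflected version of continuous-time fictitious play. For that dynamics, the link with the replicator equation is studied in \cite{HSV}, and generic uniqueness in zero-sum games is due to van Strien \cite{vS}.

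The upper bound of order $n$ has three steps. First, a discrete version of the conserved quantity of \eqref{eq:ode} brings the chain near the coexistence equilibrium. Second, we introduce a non-reversible reference chain with the same autocatalytic reactions among the surviving species and an explicit invariant law, of the type found in \cite{GRV,BKW}. It is controlled by Nash's method \cite{DSC} and by the spectral gap theorem of Kim and Sau \cite{KimSau}. Both tools involve only the symmetric part of the generator, so no integrability or ergodicity of \eqref{eq:ode} is needed. Third, we make the TK chain follow the reference chain, and finally agree with it, at a bounded cost in relative entropy.

\subsection{Organisation of the paper}
Sections~\ref{sec:prelim} and~\ref{sec:main} contain the definitions and the statements. Sections~\ref{sec:log} and~\ref{sec:cutoff} treat the logarithmic scale and prove cutoff. Section~\ref{sec:slow} gives the lower bound of order $n$, and Sections~\ref{sec:escape}--\ref{sec:compare} give the upper bound.

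\section{Preliminaries and notations}\label{sec:prelim}

\subsection{The chain and its distance to stationarity}
Let $Q=\{1,\dots,d\}$ with $d\ge2$. Fix $\kappa_{ij}\ge0$ and $\iota_{ij}>0$ for $i\ne j$, and set the diagonal entries to zero. A configuration $\sigma\in\Omega_n=Q^n$ lists the species of $n$ labelled particles. We write $N_i$ for the number of particles of species $i$, and $x=N/n$. Each particle of species $i$ changes to species $j$ at rate $(\kappa_{ij}N_j+\iota_{ij})/n$. The count vector is thus a Markov chain with generator
\[
 L_nf(N)=\sum_{i\ne j}q_{ij}(N)\bigl(f(N-e_i+e_j)-f(N)\bigr),
 \qquad q_{ij}(N)=\frac{N_i(\kappa_{ij}N_j+\iota_{ij})}n .
\]
For $d=2$ these are the mass-action rates of \cite[Remark~1]{KX}, divided by $n$. We put $\Gamma_nf=L_nf^2-2fL_nf$.

The configuration chain is irreducible. Let $P_t$ be its semigroup and $\pi_n$ its invariant law, and set
\[
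 \D(t)=\max_\sigma\dtv(P_t(\sigma,\cdot),\pi_n),\qquad
 \Db(t)=\max_{\sigma,\sigma'}\dtv(P_t(\sigma,\cdot),P_t(\sigma',\cdot)).
\]
Both functions are nonincreasing, $\D\le\Db$, and $\Db$ is submultiplicative. Let $\tmix(\epsilon)=\inf\{t:\D(t)\le\epsilon\}$. There is \emph{cutoff} if $\tmix(\epsilon)/\tmix(1-\epsilon)\to1$ for every $\epsilon\in(0,1/2)$. There is \emph{pre-cutoff} if the upper limit of this ratio is bounded uniformly in $\epsilon$.

Throughout, $|\cdot|$ is the $\ell^1$ norm and $n$ is sufficiently large. Positive constants $c,C$ may change from line to line. They never depend on $n$ or on the state of the chain.

\subsection{The associated game}
For nonempty $M\subseteq Q$, a probability vector $v$ supported on $M$ is \emph{optimal on $M$} if $(Av)_i\le0$ for all $i\in M$. Tucker's theorem on antisymmetric matrices \cite{Tucker} provides a vector $p$, optimal on $Q$, with $p_i-(Ap)_i>0$ for every $i$. Fix such a vector and let $S$ be its support, the set of \emph{surviving species}. Since $p\cdot Ap=0$,
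\begin{equation}\label{eq:game}
 (Ap)_i=0\quad(i\in S),\qquad a_k:=-(Ap)_k>0\quad(k\notin S),\qquad
 p\cdot Ax=\sum_{k\notin S}a_kx_k .
\end{equation}
We write $R=\sum_{k\notin S}N_k$, and $A_S$ for the restriction of $A$ to $S\times S$.

\begin{assumption}[Non-degeneracy]\label{ass:nd}
Every principal minor of $A$ of even order is nonzero.
\end{assumption}

This holds on an open set of parameters of full Lebesgue measure.

\begin{lemma}\label{lem:game}
A species $w$ is dominant if and only if $S=\{w\}$, and then $a_k=A_{wk}$. Under Assumption~\ref{ass:nd}, $|S|$ is odd, and each nonempty $M\subseteq Q$ has exactly one optimal vector $p^M$.
\end{lemma}

\begin{proof}
If $w$ is dominant, $(Ap)_w\le0$ forces $p=e_w$. The converse follows from \eqref{eq:game}. Assumption~\ref{ass:nd} passes to principal submatrices, so for the second claim we may take $M=Q$. If $v$ is optimal, then $0\ge p\cdot Av=\sum_{k\notin S}a_kv_k$. Hence $v$ is supported on $S$ and $A_Sv=0$. Thus $A_S$ is singular, so $|S|$ is odd and $A_S$ has rank $|S|-1$. It follows that $v=p$.
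\end{proof}

\subsection{Exponent paths}
Let $\mathcal Y=\{y\in[0,1]^Q:\max_iy_i=1\}$. An \emph{exponent path} is a function $y:[0,\infty)\to\mathcal Y$ of the form
\begin{equation}\label{eq:path}
 y(t)=y(0)+Az(t)+\lambda(t),\qquad \sum_iz_i(t)=t,
\end{equation}
where the $z_i$ and $\lambda_i$ are continuous, nondecreasing and zero at time zero. We require $z_i$ to be constant on every interval where $y_i<1$, and $\lambda_i$ to be constant on every interval where $y_i>0$. Informally, species $i$ has $n^{y_i(t)}$ particles at time $t\log n$, the function $z_i$ records its occupation time, and $\lambda_i$ accounts for its reintroduction by mutation.

\section{Main results}\label{sec:main}

\begin{thm}[Cutoff criterion]\label{thm:criterion}
Suppose that Assumption~\ref{ass:nd} holds, and that either $d\le4$ or $\iota_{ij}\ge\kappa_{ij}$ for all $i\ne j$. Then there is cutoff if and only if a dominant species exists. The mixing time has order $\log n$ in that case, and order $n$ otherwise.
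\end{thm}

This follows from the two more precise theorems below. All three theorems also hold for the count chain, because we prove the lower bounds for counts and the upper bounds for configurations.

\subsection{Networks with a dominant species}
The cutoff location is defined through the following limit theorem, which does not require a dominant species. Put
\[
 y^n_i(t)=\frac{\log(1+N_i(t\log n))}{\log n}.
\]

\begin{prop}[Limit on the logarithmic scale]\label{prop:log}
For any sequence of initial states, $(y^n)$ is tight in the Skorokhod space, and every limit point is almost surely an exponent path. Under Assumption~\ref{ass:nd}, exactly one exponent path $(\Phi_t(y))_{t\ge0}$ starts from each $y\in\mathcal Y$. With $M=\{i:y_i=1\}$, it satisfies
\begin{equation}\label{eq:local}
 \Phi_t(y)_i=\bigl(y_i+t(Ap^M)_i\bigr)^+\qquad\text{for all sufficiently small }t.
\end{equation}
\end{prop}

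\begin{thm}[Worst-case cutoff]\label{thm:cutoff}
Let $w$ be dominant, let $a=\min_{k\ne w}A_{wk}$, and fix $\epsilon\in(0,1)$. Then
\[
 \frac1a\le\liminf_{n\to\infty}\frac{\tmix(\epsilon)}{\log n}
 \le\limsup_{n\to\infty}\frac{\tmix(\epsilon)}{\log n}\le\frac2a .
\]
Under Assumption~\ref{ass:nd},
\[
 \frac{\tmix(\epsilon)}{\log n}\longrightarrow T_*:=\sup_{y\in\mathcal Y}T(y),
 \qquad T(y):=\inf\{t\ge0:\Phi_t(y)=e_w\}.
\]
\end{thm}

The constant $T_*$ depends only on $A$. For two species it equals $2/|\kappa_{12}-\kappa_{21}|$. A three-species example is computed in Remark~\ref{rem:example}.

\subsection{Networks without a dominant species}

\begin{assumption}\label{ass:escape}
We have $|S|\ge2$, and the graph on $S$ that joins $i$ to $j$ when $\kappa_{ij}+\kappa_{ji}>0$ is connected. Moreover, at least one of the following holds:
\begin{enumerate}
\item[(i)] $\iota_{ij}>(1-p_j)\kappa_{ij}$ for all $j\in S$ and $i\in Q\setminus\{j\}$;
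\item[(ii)] $|S|=3$, and the three surviving species beat one another cyclically.
\end{enumerate}
\end{assumption}

\begin{thm}[Mixing on the diffusive scale]\label{thm:slow}
If there is no dominant species, then
\begin{equation}\label{eq:lower}
 \lim_{\eta\downarrow0}\liminf_{n\to\infty}\D(\eta n)=1 .
\end{equation}
Under Assumption~\ref{ass:escape}, we also have
\begin{equation}\label{eq:upper}
 \limsup_{n\to\infty}\Db(\eta n)<1\qquad\text{for every }\eta>0 .
\end{equation}
In that case $\tmix(\epsilon)$ has order $n$ for every $\epsilon\in(0,1)$, and there is no pre-cutoff.
\end{thm}

Theorem~\ref{thm:slow} does not use Assumption~\ref{ass:nd}. For example, it covers the original TK cycle of any length, with $\kappa_{i,i+1}=1$ and all $\iota_{ij}>1-1/d$.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
If a dominant species exists, apply Theorem~\ref{thm:cutoff}. Otherwise we check Assumption~\ref{ass:escape}. Connectedness holds because $A_{ij}\ne0$ for $i\ne j$. If $\iota\ge\kappa$, then (i) holds. If $d\le4$, then $|S|=3$ by Lemma~\ref{lem:game}. The identity $A_Sp=0$ then shows that each surviving species beats exactly one of the other two, which is (ii).
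\end{proof}

\section{The logarithmic scale}\label{sec:log}

The count $N_i$ increases by one at rate $B_iN_i+b_i$ and decreases by one at rate $D_iN_i$, where
\[
 B_i=\sum_j\kappa_{ji}x_j,\qquad b_i=\sum_j\iota_{ji}x_j,\qquad
 D_i=\sum_j\Bigl(\kappa_{ij}x_j+\frac{\iota_{ij}}n\Bigr).
\]
These coefficients are bounded, $B_i-D_i=(Ax)_i+O(1/n)$, and $b_i\ge c(1-x_i)$. Consequently,
\begin{equation}\label{eq:loggen}
 L_n\log(1+N_i)=(Ax)_i+O\Bigl(\frac1{1+N_i}\Bigr),\qquad
 \Gamma_n\log(1+N_i)\le\frac C{1+N_i}.
\end{equation}
The error in the drift is not small when $N_i$ is bounded. The next lemma shows that its accumulated effect is nonnegative on the logarithmic scale.

\begin{lemma}[Growth from the boundary]\label{lem:growth}
There is $r_0>0$ such that the following holds for $r\in(0,r_0]$, $\varepsilon>0$ and $i\in Q$. With $t_n=r\log n$, and uniformly in the initial state,
\[
 \PP\Bigl(\log\frac{1+N_i(t_n)}{1+N_i(0)}\ge\int_0^{t_n}(Ax(t))_i\,\dd t-2\varepsilon\log n\Bigr)\longrightarrow1 .
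\]
\end{lemma}

\begin{proof}
Let $\bar x$ solve \eqref{eq:ode} from $x(0)$. The drift of $x$ differs from that of \eqref{eq:ode} by $O(1/n)$, and $\Gamma_nx_j\le C/n$. For small $r_0$, the inequalities of Doob and Gr\"onwall give
\begin{equation}\label{eq:lln}
 \EE\sup_{t\le t_n}|x(t)-\bar x(t)|\le Ce^{Ct_n}\sqrt{t_n/n}\le n^{-1/4}.
\end{equation}
Put $f=(A\bar x)_i$ and
\[
 u_*=\frac{n^\varepsilon}{1+N_i(0)}\exp\Bigl(-\int_0^{t_n}f\,\dd t\Bigr).
\]
By \eqref{eq:lln}, it suffices to show that $1+N_i(t_n)\ge1/u_*$ with probability tending to one. We may therefore assume that $u_*\le1$.

Let $C_0$ bound $|f|$ and $B_i+D_i$. Solve $-u'=fu-C_0u^2$ backwards from $u(t_n)=u_*$. The solution stays in $(0,1]$. Integrating $(\log u)'$ gives
$(1+N_i(0))\,u(0)\exp(C_0\int_0^{t_n}u\,\dd t)=n^\varepsilon$, and hence
\begin{equation}\label{eq:riccati}
 u(0)N_i(0)+C_0\int_0^{t_n}u\,\dd t\ge\varepsilon\log n .
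\end{equation}
Let $F=e^{-u(t)N_i}$. We use $e^{\pm u}-1\le\pm u+u^2$, $e^{-u}-1\le-u/2$ and $uN_iF\le1$ to obtain
\[
 (\partial_t+L_n)F\le\Bigl(uN_i(f-B_i+D_i)-\frac{b_iu}2\Bigr)F
 \le-cuF+C\Bigl(|x-\bar x|+\frac1n\Bigr).
\]
It follows from \eqref{eq:lln} and \eqref{eq:riccati} that
\[
 \EE e^{-u_*N_i(t_n)}\le\exp\Bigl(-u(0)N_i(0)-c\int_0^{t_n}u\,\dd t\Bigr)+Ct_nn^{-1/4}\longrightarrow0 .
\]
Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:log}]
Let $z^n(t)=\int_0^tx(s\log n)\,\dd s$. By \eqref{eq:loggen},
\[
 y^n=y^n(0)+Az^n+\lambda^n+\mathcal M^n ,
\]
where $\mathcal M^n$ is a martingale with $\EE|\mathcal M^n(t)|^2\le Ct/\log n$, and
\begin{equation}\label{eq:derivs}
 0\le\dot z_i^n\le\min\{1,n^{y_i^n-1}\},\qquad |\dot\lambda_i^n|\le Cn^{-y_i^n}.
\end{equation}
Thus $z^n$ and $\lambda^n$ are uniformly Lipschitz, and $(y^n,z^n,\lambda^n)$ is tight. Every limit is continuous and satisfies \eqref{eq:path}. Its first component lies in $\mathcal Y$ because $n/d\le\max_iN_i\le n$. The two constancy conditions follow from \eqref{eq:derivs}. Lemma~\ref{lem:growth} and the Markov property give $\lambda_i(t)\ge\lambda_i(s)$ almost surely whenever $0<t-s\le r_0$. Hence $\lambda_i$ is nondecreasing, and the limit is an exponent path.

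Every $y\in\mathcal Y$ is a limit of initial exponents: give $\lfloor n^{y_i}/d\rfloor$ particles to each species $i$, and the remaining particles to a species with $y_i=1$. An exponent path from $y$ therefore exists.

Now impose Assumption~\ref{ass:nd} and consider any exponent path from $y$. By Skorokhod's lemma, $y_i(\cdot)$ is the reflection at zero of $y_i+(Az(\cdot))_i$, so it is Lipschitz. On a short initial interval, the coordinates outside $M$ stay below one and those in $M$ stay positive. For $t>0$ in this interval, $z(t)/t$ is a probability vector on $M$, and
\[
 (Az(t))_i=y_i(t)-1\le0,\qquad i\in M .
\]
Lemma~\ref{lem:game} gives $z(t)=tp^M$, which proves \eqref{eq:local}. Exponent paths remain exponent paths under time shifts. So two paths that agree up to some time also agree slightly beyond it, and continuity gives uniqueness for all times.
\end{proof}

\section{Cutoff with a dominant species}\label{sec:cutoff}

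In this section $w$ is dominant, so $R=n-N_w$. We first treat the final approach to equilibrium.

\begin{lemma}\label{lem:meet}
Run two independent copies of the configuration chain, and let $Y$ be the sum of their values of $R$. If $Y(0)\le n/2$, the probability that they have not met by time $t$ is at most $CY(0)(e^{-ct}+1/n)$.
\end{lemma}

\begin{proof}
The configurations coincide when $Y=0$. Let $q^\pm$ be the rates at which $Y$ changes by $\pm1$. If $1\le Y\le n/2$, then $x_w\ge1/2$ in both copies, and $\kappa_{kw}\ge A_{wk}\ge a$ gives
\[
 q^+\le CY,\qquad q^-\ge aY/2,\qquad q^+-q^-\le-aY/2+C .
\]
For small fixed $\rho\in(0,1)$, the drift of $-\rho^Y$ is
\[
 \rho^Y\bigl(q^+(1-\rho)-q^-(\rho^{-1}-1)\bigr)\le-\rho^Y .
\]
The drift of $f(Y)=Y+K(1-\rho^Y)$ is therefore at most $-aY/2+C-K\rho^Y$. For large fixed $K$, this is at most $-aY/4\le-cf(Y)$. Hence $e^{ct}f(Y(t))$, stopped at the exit time $\tau$ from $[1,n/2]$, is a supermartingale. We conclude that $\PP(\tau>t)\le e^{-ct}f(Y(0))$ and $\PP(Y(\tau)>n/2)\le2f(Y(0))/n$.
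\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
Along any exponent path, $y_w=y_w(0)+\sum_{k\ne w}a_kz_k+\lambda_w$. This coordinate grows at speed at least $a$ until it reaches one, at a time $\tau\le1/a$. Afterwards every $z_k$ with $k\ne w$ must be constant, so $y_k(\tau+t)=(y_k(\tau)-a_kt)^+$. The path is therefore absorbed at $e_w$ at time
\begin{equation}\label{eq:absorb}
 \tau+\max_{k\ne w}\frac{y_k(\tau)}{a_k}\le\frac2a .
\end{equation}

Let $T=2/a$ in general, and $T=T_*$ under Assumption~\ref{ass:nd}. Proposition~\ref{prop:log} applies to every sequence of initial states, so
\begin{equation}\label{eq:smallR}
 \max_\sigma\PP_\sigma\bigl(R(T\log n)>n^\varepsilon\bigr)\longrightarrow0
 \qquad\text{for every }\varepsilon>0 .
\end{equation}
Together with Lemma~\ref{lem:meet}, this gives
\[
 \Db((T+\delta)\log n)\le o(1)+Cn^\varepsilon(n^{-c\delta}+n^{-1})
\]
for every $\delta>0$. Taking $\varepsilon<\min\{1,c\delta\}$ proves both upper bounds.

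By stationarity, \eqref{eq:smallR} also gives $\pi_n(R>n^\varepsilon)\to0$ for every $\varepsilon>0$. Under Assumption~\ref{ass:nd}, fix $t<T_*$ and choose $y$ with $T(y)>t$. Then $\Phi_t(y)_k>0$ for some $k\ne w$. Start from states with $y^n(0)\to y$. For small $\varepsilon$, we have $R(t\log n)>n^\varepsilon$ with probability tending to one, so $\D(t\log n)\to1$. Without Assumption~\ref{ass:nd}, use the same argument for $t<1/a$ and $y=(1,\dots,1)$. Every exponent path from this point has $y_k(t)=(1-a_kt)^+$.
\end{proof}

\begin{remark}[The worst initial state]\label{rem:example}
Take three species $1,2,w$, with $A_{21}=b>0$ and $a_1\le\min\{a_2,b\}$. They lead in this order, the first two for durations $t_1,t_2\ge0$. These satisfy $bt_1\le1$ and $a_1t_1+a_2t_2\le1$, and $y_1(t_1+t_2)\le(1-bt_2)^+$. Maximising \eqref{eq:absorb} gives
\[
 T_*=\frac1b+\max\Bigl\{\frac1{a_1},\frac{2-a_1/b}{a_2}\Bigr\}.
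\]
The two candidates come from $(y_1,y_2,y_w)=(1,0,1-a_1/b)$ and $(1,0,0)$. For $(a_1,b,a_2)=(1,2,3)$ we get $T_*=3/2$, whereas $T(y)\le4/3$ for the three single-species states. Here it is slower to start with $\sqrt n$ dominant particles than with none.
\end{remark}

\section{A slow variable}\label{sec:slow}

From now on $|S|\ge2$. Define
\[
 h(x)=\sum_{i\in S}p_i\log\frac{p_i}{x_i}.
\]
Pinsker's inequality gives $h(x)\ge|x-p|^2/2$. Fix $\delta_0>0$ such that, on the set $U$ of probability vectors with $|x-p|\le\delta_0$,
\[
 x_i\ge p_i/2\quad(i\in S),\qquad (Ax)_k\le-a_k/2\quad(k\notin S).
\]
By \eqref{eq:game} and Taylor's formula, the following bounds hold on $U$:
\begin{equation}\label{eq:U}
 |L_nh|\le\frac{C(1+R)}n,\qquad \Gamma_nh\le\frac Cn,\qquad L_nR\le-cR+C .
\end{equation}

\begin{lemma}\label{lem:slow}
Suppose that $h(x(0))\le\delta_0^2/4$ and $0<\varepsilon\le\delta_0^2/4$. Let $\tau$ be the first time that $|h(x(t))-h(x(0))|>\varepsilon$. Then $x(t)\in U$ for $t<\tau$, and
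\[
 \PP(\tau\le t)\le\frac{C(R(0)+t)}{\varepsilon^2n}.
\]
\end{lemma}

\begin{proof}
The first claim follows from Pinsker's inequality. By \eqref{eq:U} and Dynkin's formula, $\EE\int_0^{t\wedge\tau}R\,\dd s\le C(R(0)+t)$. Also $L_n(h-h(x(0)))^2\le C(1+R)/n$ before $\tau$. A second application of Dynkin's formula gives the bound.
\end{proof}

\begin{proof}[Proof of \eqref{eq:lower}]
On probability vectors with support $S$, the function $h$ takes every value in $[0,\infty)$. Fix $m$, and choose $m$ such vectors $x^1,\dots,x^m$ with distinct values of $h$ below $\delta_0^2/4$. For small $\varepsilon$, the sets $\{|h-h(x^l)|<2\varepsilon\}$ are disjoint. For each $n$, one of them has stationary probability at most $1/m$. Start with $R=0$ and within $O(1/n)$ of the corresponding $x^l$. Lemma~\ref{lem:slow} gives $\D(\eta n)\ge1-1/m-C\eta/\varepsilon^2$. Let $n\to\infty$, then $\eta\downarrow0$, and finally $m\to\infty$.
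\end{proof}

\section{Escape from the boundary}\label{sec:escape}

For the rest of the paper, Assumption~\ref{ass:escape} holds and $\eta\in(0,1)$ is fixed. In this section we bring the chain close to $p$.

\begin{prop}\label{prop:escape}
For each $\delta>0$ there are $K,c>0$ such that, from every initial state, the chain visits $\{|x-p|\le\delta,\ R\le K\}$ by time $2\eta n$ with probability at least $c$.
\end{prop}

\subsection{A discrete conserved quantity}
We choose parameters according to the two cases of Assumption~\ref{ass:escape}. In case (i), put $\beta=1$ and $\omega_j=1-p_j$ for $j\in S$. In case (ii), choose $\omega\in(0,1)$ with $\omega\kappa_{ij}<\iota_{ij}$ for all $i\ne j$, and put $\beta=(1-\omega)/\min_{j\in S}p_j$ and $\omega_j=\omega$ for $j\in S$. In both cases set $\alpha=\beta p$, and $\omega_k=1$ for $k\notin S$. Then
\begin{equation}\label{eq:params}
 \alpha_j+\omega_j\ge1\quad(j\in Q),\qquad
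 \iota_{ij}>\omega_j\kappa_{ij}\quad(j\in S,\ i\ne j).
\end{equation}
Define
\[
 G(N)=n^{-\beta}\prod_{j\in S}\prod_{l=0}^{N_j-1}\Bigl(1+\frac{\alpha_j}{l+\omega_j}\Bigr),
 \qquad \xi_j=\frac{N_j+1}n,\qquad \xi=\min_{j\in S}\xi_j .
\]
The ratio of $G$ to $\prod_{j\in S}\xi_j^{\alpha_j}$ is bounded above and below by positive constants. In particular, $0<G\le C$.

\begin{lemma}\label{lem:G}
At every state, $nL_nG\ge G\,\bigl(c(R+1/\xi)-C\bigr)$.
\end{lemma}

\begin{proof}
For $N_i\ge1$, let
\[
 \rho_{ij}=\frac{G(N-e_i+e_j)}{G(N)}
 =\Bigl(1-\frac{\alpha_i}{N_i+\omega_i+\alpha_i-1}\Bigr)\Bigl(1+\frac{\alpha_j}{N_j+\omega_j}\Bigr),
\]
and put $\rho_{ij}=1$ if $N_i=0$. By \eqref{eq:params}, the first factor is at least $1-\alpha_i/N_i$. Hence
\[
 nq_{ij}(\rho_{ij}-1)\ge
 \Bigl(\kappa_{ij}+\frac{\iota_{ij}-\omega_j\kappa_{ij}}{N_j+\omega_j}\Bigr)
 \bigl(\alpha_jN_i-\alpha_i(N_j+\omega_j+\alpha_j)\bigr).
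\]
This remains true when $N_i=0$, since the first bracket is positive and the second is then nonpositive. Summing over $i\ne j$ gives
\[
 \frac{nL_nG}G\ge\alpha\cdot AN
 +\sum_{j\in S}\sum_{i\ne j}(\iota_{ij}-\omega_j\kappa_{ij})\frac{\alpha_jN_i}{N_j+\omega_j}-C .
\]
The first term is at least $cR$ by \eqref{eq:game}. In the double sum all terms are nonnegative. Keep only an index $j$ with $\xi_j=\xi$, for which $\sum_{i\ne j}N_i\ge n/2$.
\end{proof}

\subsection{Leaving the boundary}
In case (i) we have $G\ge c\xi$, so Lemma~\ref{lem:G} gives $nL_nG\ge c-CG$. In case (ii) this bound can fail, because $G$ gains mainly during one part of each cycle. We add a corrector that spreads the gain over the cycle.

\begin{lemma}\label{lem:corrector}
There are a function $\Psi$ and a set of states $\mathcal B$ such that $\max|\Psi-G|\to0$ and
\[
 nL_n\Psi\ge c-CG-C(\log n)\mathbf1_{\mathcal B},\qquad
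 \max_N\int_0^n\PP_N(N(t)\in\mathcal B)\,\dd t=o\Bigl(\frac n{\log n}\Bigr).
\]
\end{lemma}

\begin{proof}
In case (i), take $\Psi=G$ and $\mathcal B=\emptyset$. In case (ii), label $S=\{1,2,3\}$ so that $p_1$ is the smallest of $p_1,p_2,p_3$ and $A_{21},A_{32},A_{13}>0$. Then $\alpha_1=1-\omega$. Put $g_n=n^{-1+\omega/2}$ and $\mathcal B=\{G<g_n\}$.

\emph{Step 1: the corrector.} Let
\[
 \ell=1+\log\frac{n+1}{N_1+1},\qquad
 \chi=\log\frac{N_1+1}{N_3+1}+K_0x_2\ell .
\]
By \eqref{eq:loggen}, up to errors of order $(R+1/\xi)/n$,
\begin{align*}
 L_n\log\frac{N_1+1}{N_3+1}&=A_{13}(1-x_2)-(A_{21}+A_{32})x_2,\\
 L_n\ell&=A_{21}x_2-A_{13}x_3,\\
 L_nx_2&=x_2(A_{21}x_1-A_{32}x_3).
\end{align*}
Jumps of $N_1$ have total rate at most $C(N_1+1)$, so $L_n(x_2\ell)=x_2L_n\ell+\ell L_nx_2+O(1/n)$. Choose $K_0$ so large that $A_{13}(1-s)-(A_{21}+A_{32})s+K_0A_{21}s^2\ge2c_1$ on $[0,1]$, for some $c_1>0$. Since $1\le\ell\le C\log n$,
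\begin{equation}\label{eq:chi}
 L_n\chi\ge2c_1-C_1\ell x_2x_3-C_1\frac{\log n}n\Bigl(R+\frac1\xi\Bigr).
\end{equation}
If $C_1\ell x_2x_3>c_1$, then $x_2,x_3\ge c/\ell$, and
\[
 G/\xi\ge c\,\xi_1^{-\omega}\xi_2^{\alpha_2}\xi_3^{\alpha_3}\ge ce^{\omega\ell}\ell^{-\beta}\ge c\ell .
\]
Thus $C_1\ell x_2x_3\le c_1+CG/\xi$ at every state. Outside $\mathcal B$ we also have $(\log n)/n\le G$, and hence $L_n\chi\ge c_1-CG(R+1/\xi)$.

Set $\Psi=G+\varepsilon\chi/n$ with $\varepsilon>0$ small and fixed. Lemma~\ref{lem:G} gives $nL_n\Psi\ge\varepsilon c_1-CG$ outside $\mathcal B$. That lemma and \eqref{eq:chi} give $nL_n\Psi\ge-C\log n$ everywhere. Finally, $|\chi|\le C\log n$.

\emph{Step 2: exit from $\mathcal B$.} Along an exponent path, consider
\[
 H(t)=\sum_{i\in S}p_i(1-y_i(t))=H(0)-\sum_{k\notin S}a_kz_k(t)-p\cdot\lambda(t).
\]
This function is nonincreasing with values in $[0,1]$. Fix $\varepsilon'\in(0,1)$ and $T_1>0$, and put $T=2T_1\lceil1/\varepsilon'\rceil$. There is an interval of length $2T_1$ in $[0,T]$ on which $H$ drops by at most $\varepsilon'$. On it, the increments of $z_k$ for $k\notin S$ and of $\lambda_i$ for $i\in S$ are at most $C\varepsilon'$.

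By \eqref{eq:path}, the increment $v$ of $(z_1,z_2,z_3)$ over either half of this interval satisfies $|A_Sv|\le C$. The kernel of $A_S$ is spanned by $p$, so $v=T_1p+O(1)$. Choose $T_1$ so large that all coordinates of $v$ are positive. Then $y_2(t_0)=1$ for some $t_0$ in the first half, and the first time $t_1\ge t_0$ with $y_3(t_1)=1$ lies in the interval. Since $z_3$ is constant on $[t_0,t_1]$ and $A_{21}>0$, we get $y_2(t_1)\ge1-C\varepsilon'$. Therefore
\[
 H(T)\le H(t_1)\le p_1+C\varepsilon' .
\]
As $\beta p_1=1-\omega$, a small $\varepsilon'$ gives $\beta H(T)\le1-7\omega/8$ for every exponent path. Now $\log G/\log n=-\beta\sum_ip_i(1-y_i^n)+o(1)$. By Proposition~\ref{prop:log}, with $t_n=T\log n$,
\begin{equation}\label{eq:exitB}
 \min_N\PP_N\bigl(G(N(t_n))\ge n^{-1+3\omega/4}\bigr)\longrightarrow1 .
\end{equation}

\emph{Step 3: the time spent in $\mathcal B$.} From a state of $\mathcal B$, the expected increment of $G$ in time $t_n$ is at least $g_n$, by \eqref{eq:exitB}. From any state it is at least $-Ct_n/n$, by Lemma~\ref{lem:G}. Hence
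\[
 \EE G(N(t+t_n))-\EE G(N(t))\ge g_n\PP(N(t)\in\mathcal B)-Ct_n/n .
\]
The integral of the left side over $t\in[0,n]$ is at most $Ct_n$, because $G$ is bounded. So $\int_0^n\PP(N(t)\in\mathcal B)\,\dd t\le Cn^{1-\omega/2}\log n$.
\end{proof}

\subsection{Reaching the equilibrium}

\begin{proof}[Proof of Proposition~\ref{prop:escape}]
Let $\tau_g$ be the first time that $G\ge g$. If $g$ is small, Lemma~\ref{lem:corrector} and Dynkin's formula give
\[
 g+C\,\PP(\tau_g\le\eta n)\ge\EE G(N(\tau_g\wedge\eta n))\ge c\eta\,\PP(\tau_g>\eta n)-o(1),
\]
with $c,C$ independent of $g$. We can therefore fix $g>0$ such that $\PP(\tau_g\le\eta n)\ge g$ from every state. Let $\bar G$ be a constant upper bound for $G$, and choose $\Lambda$ with $e^{-\Lambda\eta}\le g/(2\bar G)$.

We claim that there are $K$ and an integer $m\ge2$ such that
\begin{equation}\label{eq:power}
 nL_nG^m\ge m\Lambda G^m\qquad\text{outside }\{|x-p|\le\delta,\ R\le K\}.
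\end{equation}
Write
\[
 \frac{nL_nG^m}{G^m}=m\frac{nL_nG}G+n\sum_{i\ne j}q_{ij}\bigl(\rho_{ij}^m-1-m(\rho_{ij}-1)\bigr).
\]
Every term of the last sum is nonnegative by convexity. By Lemma~\ref{lem:G}, we can choose $K$, independently of $m$, so that \eqref{eq:power} holds when $R>K$ or $\xi<1/K$.

At the remaining states, $\rho_{ij}-1=\frac\beta n(p_j/x_j-p_i/x_i)+O(n^{-2})$ for $i,j\in S$. Hence
\[
 \frac{nL_nG^m}{G^m}\ge-Cm+\frac{m(m-1)}2\beta^2
 \sum_{i,j\in S}\kappa_{ij}x_ix_j\Bigl(\frac{p_j}{x_j}-\frac{p_i}{x_i}\Bigr)^2-o(1).
\]
By connectedness, $p$ is the only probability vector with support $S$ at which this sum vanishes. By compactness, the sum is bounded below by a positive constant when $R\le K$, $\xi\ge1/K$, $|x-p|>\delta$ and $n$ is large. A large $m$ now gives \eqref{eq:power}.

Let $\tau$ be the hitting time of the set in \eqref{eq:power}. The process $e^{-m\Lambda t/n}G(N(t))^m$, stopped at $\tau$, is a submartingale. From a state with $G\ge g$, we obtain
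\[
 g^m\le\bar G^m\bigl(\PP(\tau\le\eta n)+e^{-m\Lambda\eta}\bigr).
\]
Thus $\PP(\tau\le\eta n)\ge(g/\bar G)^m/2$. The strong Markov property at $\tau_g$ completes the proof.
\end{proof}

\section{The reference chain}\label{sec:reference}

Let $E_n$ be the set of count vectors with $R=0$. For $\theta>0$, let $Z$ be the chain on $E_n$ that jumps from $z$ to $z-e_i+e_j$ at rate
\[
 r_{ij}(z)=\frac{\kappa_{ij}z_i(z_j+\theta p_j)}n,\qquad i,j\in S .
\]
Denote its generator by $\mathcal L$. In this section all indices range over $S$. The identity $A_Sp=0$ is the balance relation
\begin{equation}\label{eq:balance}
 \sum_j\kappa_{ij}p_ip_j=\sum_j\kappa_{ji}p_jp_i\qquad(i\in S).
\end{equation}
Call a pair $(i,j)\in S\times S$ \emph{internal} if $\kappa_{ij}>0$. The directed graph of internal pairs is connected and carries the positive balanced flow \eqref{eq:balance}, so it is strongly connected. Fix a set $\mathcal T$ of $m=|S|-1$ internal pairs that forms a spanning tree when orientations are ignored. The vectors $e_j-e_i$ with $(i,j)\in\mathcal T$ are a basis of the lattice of integer vectors on $S$ with sum zero.

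Let $\mu$ be the Dirichlet-multinomial law
\[
 \mu(z)=\frac{n!\,\Gamma(\theta)}{\Gamma(n+\theta)}\prod_i\frac{\Gamma(z_i+\theta p_i)}{z_i!\,\Gamma(\theta p_i)},\qquad z\in E_n .
\]
Under $\mu$, the flux into $z$ through the reaction $(i,j)$ is $\mu(z)\kappa_{ij}z_j(z_i+\theta p_i)/n$. The total influx minus the total outflux is therefore
\[
 \frac{\theta\mu(z)}n\sum_{i,j}\kappa_{ij}(p_iz_j-p_jz_i)=\frac{\theta\mu(z)}n\,z\cdot Ap=0 .
\]
So $\mu$ is invariant, and the adjoint of $\mathcal L$ in $L^2(\mu)$ is obtained by transposing $\kappa$.

The symmetric part of $\mathcal L$ is thus a symmetric inclusion process. It has rates $c_{ij}z_i(z_j+\vartheta_j)$, with $c_{ij}=(\kappa_{ij}+\kappa_{ji})/(2n)$ and $\vartheta=\theta p$. By \cite[Theorem~1.1]{KimSau}, if the graph is connected and $\min_j\vartheta_j\ge1$, then the spectral gap of such a process equals that of one random walk with rates $c_{ij}\vartheta_j$. Writing $\mathcal E(f)=-\langle f,\mathcal Lf\rangle_\mu$, we obtain, for all large $\theta$,
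\begin{equation}\label{eq:gap}
 \mathcal E(f)\ge\frac{\gamma\theta}n\operatorname{Var}_\mu(f),
\end{equation}
where $\gamma>0$ depends on neither $n$ nor $\theta$. The gap alone would only give a mixing bound of order $n\log n$. A Nash inequality removes the logarithm.

\begin{lemma}\label{lem:reference}
There are $0<\delta'<\delta\le\delta_0/2$ and $\theta$ with the following property. Let $\zeta$ be the first time that $|Z/n-p|>\delta$. If $|Z(0)/n-p|\le\delta'$, then
\[
 \PP(\zeta\le3n)\le\frac1{32},\qquad
 \dtv(\operatorname{Law}(Z(t)),\mu)\le\frac1{16}\quad\text{for all }t\ge\eta n .
\]
\end{lemma}

\begin{proof}
In this proof, constants do not depend on $\delta$, $\delta'$ or $\theta$, and $n$ is large in terms of these parameters. Write $x=z/n$.

\emph{Step 1: confinement.} For $z\in E_n$ with $x\in U$, we have $|x-p|^2/2\le h\le C|x-p|^2$. Put $\varrho_i=x_i/p_i$. Taylor's formula gives
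\[
 n\mathcal Lh=n\sum_{i,j}\kappa_{ij}(p_ix_j-p_jx_i)
 -\theta\sum_{i,j}\kappa_{ij}p_ip_j\Bigl(\frac{\varrho_i}{\varrho_j}-1\Bigr)+O(1).
\]
The first sum is $x\cdot Ap=0$. By \eqref{eq:balance}, the second is unchanged if we subtract $\log(\varrho_i/\varrho_j)$ inside each bracket. It is therefore at least $c\sum_{i,j}\kappa_{ij}(\varrho_i-\varrho_j)^2$. Connectedness and $\sum_ip_i\varrho_i=1$ bound this below by $c|x-p|^2$. Hence $n\mathcal Lh\le-c\theta h+C$.

Each jump of $h$ is $O(\sqrt h/n+n^{-2})$, and the total jump rate is $O(n)$. So
\[
 n\mathcal Lh^2\le-2c\theta h^2+Ch+Cn^{-2}\le C/\theta .
\]
Dynkin's formula now yields
\begin{equation}\label{eq:confine}
 \PP(\zeta\le3n)\le C\delta^{-4}\bigl(\delta'^4+1/\theta\bigr).
\end{equation}

\emph{Step 2: smoothing.} Stirling's formula gives
\[
 \log(n^m\mu(z))=\tfrac m2\log\theta-\theta h(x)+O(1),\qquad x\in U .
\]
If $\theta$ is large in terms of $\delta$, it follows that
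\begin{equation}\label{eq:density}
 J^{-1}\le n^m\mu(z)\le J\quad\text{when }|x-p|\le2\delta,\qquad J=e^{C_2\theta\delta^2}.
\end{equation}
Let $u_t(z)=\PP(Z(t)=z,\ \zeta>t)/\mu(z)$ and $F(t)=\|u_t\|_{L^2(\mu)}^2$. The function $u_t$ vanishes where $|x-p|>\delta$, and it solves the forward equation elsewhere. Hence $F'=-2\mathcal E(u_t)$.

Nash's inequality on $\mathbb Z^m$ (see \cite{Barlow}), written in the basis given by $\mathcal T$, states that every finitely supported function $u$ satisfies
\[
 \Bigl(\sum_zu(z)^2\Bigr)^{1+2/m}\le C\Bigl(\sum_z|u(z)|\Bigr)^{4/m}
 \sum_z\sum_{(i,j)\in\mathcal T}\bigl(u(z-e_i+e_j)-u(z)\bigr)^2 .
\]
By \eqref{eq:density}, $\sum_zu_t\le Jn^m$ and $\sum_zu_t^2\ge n^mF/J$. Internal rates are at least $cn$ on $U$, so $\mathcal E(u_t)$ is at least $cn^{1-m}/J$ times the double sum. Altogether,
\[
 F'\le-\frac cnJ^{-2-6/m}F^{1+2/m},\qquad\text{and hence}\qquad
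 F(\eta n/2)\le C\eta^{-m/2}J^{m+3}.
\]

\emph{Step 3: choice of the parameters.} Split the law of $Z(\eta n/2)$ into $u_{\eta n/2}\,\mu$ and a remainder of mass at most $\PP(\zeta\le3n)$. Evolve both parts without killing, and apply \eqref{eq:gap} to the first. For $t\ge\eta n$,
\[
 \dtv(\operatorname{Law}(Z(t)),\mu)\le\PP(\zeta\le3n)+C\eta^{-m/4}J^{(m+3)/2}e^{-\gamma\theta\eta/2}.
\]
Choose $\delta\le\delta_0/2$ with $C_2(m+3)\delta^2\le\gamma\eta/2$. The last term then tends to zero as $\theta\to\infty$. In view of \eqref{eq:confine}, it remains to take $\delta'$ small and $\theta$ large.
\end{proof}

\section{From the reference chain to the configuration law}\label{sec:compare}

Fix $\delta,\delta',\theta$ as in Lemma~\ref{lem:reference}. Decrease $\delta'$ if necessary, so that $h\le\delta_0^2/4$ whenever $|x-p|\le\delta'$. Apply Proposition~\ref{prop:escape} with radius $\delta'/2$, and write
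\[
 \mathcal K=\{|x-p|\le\delta'/2,\ R\le K\}
\]
for the resulting set. Constants may now depend on all these parameters.

\subsection{A change of rates}
We need the following form of the usual entropy inequality for jump processes.

\begin{lemma}\label{lem:entropy}
Let $\widetilde N$ be a count-valued process started at $N(0)$, whose jumps $e_j-e_i$ have bounded predictable intensities $\tilde q_{ij}(s)$ in some filtration. Suppose that, with the convention $0/0=0$,
\[
 \EE\int_0^t\sum_{i\ne j}\frac{(\tilde q_{ij}(s)-q_{ij}(\widetilde N(s)))^2}{q_{ij}(\widetilde N(s))}\,\dd s\le\mathcal H .
\]
If $\PP(\widetilde N(t)\in\mathcal A)\ge1/4$, then $\PP(N(t)\in\mathcal A)\ge e^{-4\mathcal H}/16$.
\end{lemma}

\begin{proof}
Put $\varepsilon=e^{-4\mathcal H}/16$, and let $f$ equal $1$ on $\mathcal A$ and $\varepsilon$ elsewhere. Let $u(s,N)=\EE_Nf(N(t-s))$, so that $(\partial_s+L_n)u=0$. The drift of $\log u(s,\widetilde N(s))$ is a sum of terms $\tilde q\log\rho-q(\rho-1)$, where $\rho$ is the ratio of the values of $u$ after and before a jump. Each term is at most
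\[
 \tilde q\log(\tilde q/q)-\tilde q+q\le(\tilde q-q)^2/q .
\]
Therefore
\[
 \tfrac34\log\varepsilon\le\EE\log f(\widetilde N(t))\le\log\bigl(\PP(N(t)\in\mathcal A)+\varepsilon\bigr)+\mathcal H .
\]
The claim follows because $\varepsilon^{3/4}e^{-\mathcal H}=2\varepsilon$.
\end{proof}

The path laws of $N$ and $Z$ cannot be compared directly, since in time of order $n$ the TK chain may make order $n$ jumps that are impossible for $Z$. We let these jumps occur and cancel their effect with internal reactions. Those have rates of order $n$, so changing them by $O(1)$ costs only $O(1/n)$ per unit time.

\begin{prop}\label{prop:minor}
There is $c>0$ such that $\PP_N(N(t)\in\mathcal A)\ge c$ for all $N\in\mathcal K$, all $t\in[\eta n,3n]$, and all sets $\mathcal A$ of count vectors with $\mu(\mathcal A)\ge1/2$.
\end{prop}

\begin{proof}
\emph{Step 1: the coupling.} Fix $o\in S$. Let $\Pi N\in E_n$ be obtained from $N$ by assigning species $o$ to all particles whose species lies outside $S$. We construct a pair $(\widetilde N,Z)$ started from $(N,\Pi N)$. In this proof $R$ refers to $\widetilde N$. Define integers $W_{ij}$ by
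\[
 \Pi\widetilde N-Z=\sum_{(i,j)\in\mathcal T}W_{ij}(e_j-e_i),
\]
and put $W_{ij}=0$ outside $\mathcal T$. For a constant $M\ge1$ to be chosen, let
\[
 V=\sum W_{ij}^2+MR^2,\qquad V_1=\sum|W_{ij}|+MR\le V .
\]
Then $|\widetilde N-Z|\le C\sqrt V$, and $\widetilde N=Z$ when $V_1=0$. Let $\tau$ be the minimum of $\zeta$ and the first time that $V>n^{3/2}$.

Fix a constant $t_0$. Before $\tau$, jumps in the direction $e_j-e_i$ occur as follows.
\begin{itemize}
\item If $(i,j)$ is internal, both processes jump at rate $r_{ij}(Z)-W_{ij}^+$. In addition, $Z$ jumps alone at rate $W_{ij}^+$, and $\widetilde N$ jumps alone at rate $W_{ij}^-$.
\item Otherwise $\widetilde N$ jumps alone. The rate is $q_{ij}(\widetilde N)$ up to time $t-t_0$, and $\kappa_{ij}\widetilde N_i\widetilde N_j/n$ afterwards.
\end{itemize}
After $\tau$, the processes move independently with the rates $q_{ij}$ and $r_{ij}$. Before $\tau$ we have $|W_{ij}|\le n^{3/4}$ and $\widetilde N/n\in U$, and internal rates are at least $cn$. The construction is therefore well defined. The marginal $Z$ is exactly the reference chain.

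\emph{Step 2: the discrepancy.} All drifts below are computed before $\tau$. Internal jumps move $W_{ij}$ one step towards zero at rate $|W_{ij}|$, and they leave $R$ unchanged. The other jumps change $R$ and each $W_{ij}$ by at most one, and their total rate is at most $C(1+R)$. As in \eqref{eq:U}, the drift of $R$ is at most $-cR+C$. The drift of $R^2$ is thus at most $-cR^2+C$, and that of $W_{ij}^2$ is at most
\[
 -2W_{ij}^2+|W_{ij}|+C(1+R)(2|W_{ij}|+1)\le-\tfrac12W_{ij}^2+C(1+R^2).
\]
For large $M$, the drift of $V$ is at most $-cV+C$. Since $V(0)\le MK^2$, we obtain, for $s\le t$,
\begin{equation}\label{eq:V}
 \EE[V(s);\,\tau>s]\le C,\qquad \EE V(t\wedge\tau)\le Cn,
\end{equation}
with constants independent of $t_0$. The second bound and Lemma~\ref{lem:reference} give $\PP(\tau\le t)\le1/32+o(1)$.

After time $t-t_0$, the non-internal jumps have total rate at most $CR$, and the drift of $R$ is at most $-cR$. If $M$ is large enough, the drift of $V_1$ is then at most $-cV_1$. By \eqref{eq:V},
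\[
 \PP(\widetilde N(t)\ne Z(t),\ \tau>t)\le\EE[V_1(t);\,\tau>t]\le Ce^{-ct_0}.
\]
Choose $t_0$ so that this is at most $1/32$. Lemma~\ref{lem:reference} now gives
\[
 \PP(\widetilde N(t)\in\mathcal A)\ge\frac12-\frac1{16}-\frac1{32}-\frac1{32}-o(1)\ge\frac14 .
\]

\emph{Step 3: the cost.} Before $\tau$, an internal jump of $\widetilde N$ has intensity $\tilde q_{ij}=r_{ij}(Z)-W_{ij}$. This differs from $q_{ij}(\widetilde N)\ge cn$ by at most $C(1+\sqrt V)$. By \eqref{eq:V}, the internal pairs contribute at most $Ct/n\le C$ to the integral in Lemma~\ref{lem:entropy}. The other rates are changed only after time $t-t_0$. For them, $(\tilde q-q)^2/q\le q-\tilde q\le C$, so they contribute at most $Ct_0$. Lemma~\ref{lem:entropy} applies with a constant $\mathcal H$.
\end{proof}

\subsection{Loss of the labels and conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
We proved \eqref{eq:lower} in Section~\ref{sec:slow}. For \eqref{eq:upper}, put $t=3\eta n$ and let $\tau$ be the hitting time of $\mathcal K$. For an initial configuration $\sigma$, define a measure on count vectors by
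\[
 \nu_\sigma=\PP_\sigma(N(t)\in\cdot\,,\ \tau\le2\eta n).
\]
By Propositions~\ref{prop:escape} and~\ref{prop:minor}, there is $c_*>0$ such that $\nu_\sigma(\mathcal A)\ge c_*$ whenever $\mu(\mathcal A)\ge1/2$. Given two initial configurations, take $\mathcal A=\{\nu_\sigma\le\nu_{\sigma'}\}$. Either this set or its complement has $\mu$-measure at least $1/2$, so
\begin{equation}\label{eq:overlap}
 \sum_N\min\{\nu_\sigma(N),\nu_{\sigma'}(N)\}=\nu_\sigma(\mathcal A)+\nu_{\sigma'}(\mathcal A^c)\ge c_* .
\end{equation}

We transfer this overlap to configurations by a multi-species version of the label coupling in \cite{KX}. Let $\hat\sigma(0)$ be uniform among the configurations with the same counts as $\sigma$. We give $\hat\sigma(\cdot)$ the same count path as $\sigma(\cdot)$, as follows. Suppose that particle $l$ changes from $i$ to $j$ in $\sigma$. If $\hat\sigma_l=i$, make the same change in $\hat\sigma$. Otherwise make it at a uniformly chosen label of $\{\hat\sigma=i,\ \sigma\ne i\}$. This set has the same size as $\{\sigma=i,\ \hat\sigma\ne i\}$, so the particle changed in $\hat\sigma$ is uniform among those of species $i$. Consequently, given the whole count path, $\hat\sigma(t)$ is uniform among the configurations with counts $N(t)$.

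A label at which the two configurations agree keeps this property. At any other label the two species change at different times, each from $i$ to $j$ at rate $\kappa_{ij}x_j+\iota_{ij}/n\le C$. On $U$, this rate is at least $c$ whenever $j\in S$ and $\kappa_{ij}>0$. Such steps lead from every species to $o$: the internal graph is strongly connected, and for $k\notin S$ the inequality $a_k>0$ gives $\kappa_{kj}>0$ for some $j\in S$. So in each unit of time, with conditional probability at least $c$, a given label is matched or $x$ leaves $U$.

By Lemma~\ref{lem:slow}, the probability of leaving $U$ within time $\sqrt n$ from a state of $\mathcal K$ is $O(n^{-1/2})$. A union bound over the labels gives
\[
 \PP\bigl(\tau\le2\eta n,\ \sigma(t)\ne\hat\sigma(t)\bigr)\le Cn^{-1/2}+n(1-c)^{\lfloor\sqrt n\rfloor}=o(1).
\]
Thus, up to mass $o(1)$, the law $P_t(\sigma,\cdot)$ dominates the measure that spreads $\nu_\sigma(N)$ uniformly over the configurations with counts $N$. By \eqref{eq:overlap}, $\Db(3\eta n)\le1-c_*+o(1)$. Since $\eta\in(0,1)$ was arbitrary, \eqref{eq:upper} follows.

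Submultiplicativity of $\Db$ now gives $\tmix(\epsilon)\le Cn\log(2/\epsilon)$, and \eqref{eq:lower} gives a lower bound of order $n$ for each $\epsilon$. Finally, let $\eta>0$. By \eqref{eq:upper}, there is $\epsilon\in(0,1/2)$ with $\tmix(1-\epsilon)\le\eta n$ for large $n$. On the other hand, $\tmix(\epsilon)\ge\tmix(1/2)\ge c_0n$, where $c_0>0$ does not depend on $\eta$. The ratio of these mixing times is at least $c_0/\eta$, so pre-cutoff fails.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} E. Akin and V. Losert. Evolutionary dynamics of zero-sum games. \emph{J. Math. Biol.} 20 (1984), 231--258.

\bibitem{BBL} A. D. Barbour, G. Brightwell and M. Luczak. Convergence to equilibrium for density dependent Markov jump processes. arXiv:2505.12926.

\bibitem{Barlow} M. T. Barlow. \emph{Random Walks and Heat Kernels on Graphs}. Cambridge University Press, 2017.

\bibitem{BKW} E. Bibbona, J. Kim and C. Wiuf. Stationary distributions of systems with discreteness-induced transitions. \emph{J. R. Soc. Interface} 17 (2020), 20200243.

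\bibitem{CMT} N. Champagnat, S. M\'el\'eard and V. C. Tran. Stochastic analysis of emergence of evolutionary cyclic behavior in population dynamics with transfer. \emph{Ann. Appl. Probab.} 31 (2021), 1820--1867.

\bibitem{CKS} L. Coquille, A. Kraut and C. Smadi. Stochastic individual-based models with power law mutation rate on a general finite trait space. \emph{Electron. J. Probab.} 26 (2021). arXiv:2003.03452.

\bibitem{Corujo} J. Corujo. On the spectrum and ergodicity of a neutral multi-allelic Moran model. arXiv:2010.08809.

\bibitem{DSC} P. Diaconis and L. Saloff-Coste. Nash inequalities for finite Markov chains. \emph{J. Theoret. Probab.} 9 (1996), 459--510.

\bibitem{DM} R. Durrett and J. Mayberry. Traveling waves of selective sweeps. \emph{Ann. Appl. Probab.} 21 (2011), 699--744.

\bibitem{Fu} Y. Fu, H.-W. Kang, W. R. KhudaBukhsh, L. Popovic, G. A. Rempa{\l}a and R. J. Williams. Fragility in a Togashi--Kaneko stochastic model with mutations. \emph{SIAM J. Life Sci.} 1 (2026), 202--228.

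\bibitem{GRV} S. Grosskinsky, F. Redig and K. Vafayi. Condensation in the inclusion process and related models. \emph{J. Stat. Phys.} 142 (2011), 952--974.

\bibitem{HSV} J. Hofbauer, S. Sorin and Y. Viossat. Time average replicator and best-reply dynamics. \emph{Math. Oper. Res.} 34 (2009), 263--269.

\bibitem{KX} W. R. KhudaBukhsh and Y. Xiang. Cutoff profiles and boundary effects in the Togashi--Kaneko model of autocatalytic reactions with weak mutations. arXiv preprint, October 2026.

\bibitem{KimSau} S. Kim and F. Sau. Spectral gap of the symmetric inclusion process. \emph{Ann. Appl. Probab.} 34 (2024). arXiv:2303.16607.

\bibitem{KimSeo} S. Kim and I. Seo. Condensation and metastable behavior of non-reversible inclusion processes. \emph{Comm. Math. Phys.} 382 (2021), 1343--1401.

\bibitem{Knebel} J. Knebel, M. F. Weber, T. Kr\"uger and E. Frey. Evolutionary games of condensates in coupled birth--death processes. \emph{Nat. Commun.} 6 (2015), 6977.

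\bibitem{vS} S. van Strien. Hamiltonian flows with random-walk behaviour originating from zero-sum games and fictitious play. \emph{Nonlinearity} 24 (2011), 1715--1742.

\bibitem{TK} Y. Togashi and K. Kaneko. Transitions induced by the discreteness of molecules in a small autocatalytic system. \emph{Phys. Rev. Lett.} 86 (2001), 2459--2462.

\bibitem{Tucker} A. W. Tucker. Dual systems of homogeneous linear relations. In \emph{Linear Inequalities and Related Systems}, Ann. of Math. Stud. 38, Princeton University Press, 1956, 3--18.

\bibitem{Vorberg} D. Vorberg, W. Wustmann, R. Ketzmerick and A. Eckardt. Generalized Bose--Einstein condensation into multiple states in driven-dissipative systems. \emph{Phys. Rev. Lett.} 111 (2013), 240405.

\end{thebibliography}

\end{document}
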